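# A one-induction proof of the path identity for quantized dual graded graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam proved that in a pair of quantized dual graded graphs, the pairs of paths from the minimum to a common vertex of height $n$ have total weight $r^n[n]_q!$. The standard proofs first establish a commutation formula, an upward recursion or a normal-ordering theorem, and then deduce the identity by a second argument. We prove it by a single induction on walks, directly from the definition. No linear algebra is needed, and the only computation is $q[k-1]_q+1=[k]_q$.

## 1. The theorem

Write $[k]=1+q+\dots+q^{k-1}$, so that $[0]=0$, and let $[n]!=[1][2]\cdots[n]$.

Let $\Gamma,\Gamma'$ be locally finite directed graphs on one vertex set $V$, with a height function $h:V\to\{0,1,2,\dots\}$ that increases by $1$ along every edge. Their edges have weights $m(x,y)$ and $m'(x,y)$ in $\mathbb N[q]$, and non-edges have weight $0$. Following Lam [L], the pair is a pair of *quantized dual graded graphs* if, for some positive integer $r$ and all vertices $x,y$ of equal height,

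$$
\sum_v m(x,v)\,m'(y,v)\;=\;q\sum_u m'(u,x)\,m(u,y)\;+\;r\,\delta_{xy}. \tag{1}
$$

This is Lam's axiom $DU=qUD+rI$ written entry by entry, where $Ux=\sum_v m(x,v)\,v$ and $Dx=\sum_u m'(u,x)\,u$.

Let $\varnothing$ be the unique minimum, of height $0$. The weight of a path or walk is the product of its edge weights. Let $f_\Gamma^v$ and $f_{\Gamma'}^v$ be the total weights of the paths from $\varnothing$ to $v$ in $\Gamma$ and in $\Gamma'$.

**Theorem** (Lam [L, Theorem 4]). *For every pair of quantized dual graded graphs with a unique minimum, and every $n\ge0$,*

$$
\sum_{h(v)=n} f_\Gamma^v\,f_{\Gamma'}^v=r^n\,[n]!.
$$

## 2. The proof

Consider walks from $\varnothing$ to $\varnothing$ that go up along edges of $\Gamma$ and down along edges of $\Gamma'$. The heights along such a walk form a *Dyck path*: a sequence of nonnegative integers from $0$ to $0$ with steps $\pm1$. Let $W(p)$ be the total weight of the walks with height sequence $p$. This is a finite sum, by local finiteness. We show that for every Dyck path $p$,

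$$
W(p)=\prod_{\text{down steps }j\to j-1\text{ of }p} r\,[j]. \tag{2}
$$

The theorem is the case $p=(0,1,\dots,n,\dots,1,0)$, because a walk with these heights is a path in $\Gamma$ up to a vertex of height $n$, followed by a reversed path in $\Gamma'$.

We use induction on the sum of the entries of $p$. For $p=(0)$, both sides of (2) equal $1$. Otherwise choose a largest entry $k\ge1$. Both of its neighbours equal $k-1$, and (1) gives

$$
W(\dots,k-1,k,k-1,\dots)=q\,W(\dots,k-1,k-2,k-1,\dots)+r\,W(\dots,k-1,\dots). \tag{3}
$$

To see this, fix the part of the walk before the peak, ending at $x$, and the part after the peak, starting at $y$. Multiply (1) by the weights of these two parts, and sum over all choices of them.

Let $C$ be the product in (2) with the down step from the chosen peak omitted. By induction, the last $W$ in (3) equals $C$. The middle $W$ equals $r[k-1]\,C$: this holds by induction if $k\ge2$, and if $k=1$ both quantities are $0$, since no vertex has height $-1$. Hence

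$$
W(p)=q\,r[k-1]\,C+r\,C=r[k]\,C. \qquad\blacksquare
$$

For example, when $n=2$ the argument reads

$$
W(0,1,2,1,0)=q\,W(0,1,0,1,0)+r\,W(0,1,0)=qr^2+r^2.
$$

## 3. Earlier proofs and what is new

### Earlier proofs

At $q=1$, the theorem is due to Stanley [S] for differential posets and to Fomin [F1] for dual graded graphs. For Young's lattice it is the classical identity $\sum_{\lambda\vdash n}(f^\lambda)^2=n!$. The proofs from the defining relation that I know are of four kinds.

1. **Commutation formula.** Lam [L] proves by induction the operator identity
$$DU^n=r[n]U^{n-1}+q^nU^nD.$$
A second induction evaluates $D^nU^n\varnothing$, whose coefficient of $\varnothing$ is identified with the path sum.

2. **Upward recursion.** The simplest earlier proof needs that identity only on the vector $\varnothing$. One induction gives $DU^n\varnothing=r[n]U^{n-1}\varnothing$, with inductive step
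$$DU^{n+1}\varnothing=(qUD+r)U^n\varnothing=(qr[n]+r)\,U^n\varnothing.$$
A second induction gives $D^nU^n\varnothing=r^n[n]!\,\varnothing$. This is the familiar ladder argument for the harmonic oscillator. For Young's lattice, and written without operators, it is Young's own proof. He first proves $\sum_{\lambda^+}f^{\lambda^+}=(n+1)f^\lambda$, where $\lambda^+$ runs over the shapes covering $\lambda\vdash n$. He then exchanges a double sum in a second induction. See Garsia and McLarnan [GM, §1].

3. **Normal ordering.** A word in $U$ and $D$ can be expanded in the monomials $U^iD^j$, with rook numbers as coefficients. This is due to Navon for $q=1$; see Varvak [V, §§3 and 6] for that case and its $q$-analogue. The constant term of $D^nU^n$ is then evaluated by counting permutations by inversions. Wu and Yan [WY, §2] give a recent treatment of such expansions for differential posets.

4. **Bijections.** At $q=1$, Fomin's growth diagrams [F2] give a bijection between pairs of paths and $r$-coloured permutations. This yields more than the identity, but requires a longer construction.

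### What is new

The contribution is the proof in Section 2. Its ingredients are known separately. For differential posets, (2) is a case of Stanley's product formula for walks of a given type [S, §3], which he derives using operators. The products of $q$-integers over Dyck paths are the usual weights of Hermite histories; see [BF]. Recurrence (3) is the walk form of the corner recurrence for rook numbers [V].

The observation here is that the product (2) can be checked against the recurrence (3) in one line, since changing a peak changes only one factor. This check already proves the whole theorem. I do not know an earlier source that proves the theorem this way, although so elementary an argument may have been noticed before.

The proof is simpler in three specific respects.

- **It has one stage.** Proofs 1–3 establish an auxiliary result and then need a further induction or enumeration. Here the theorem is a special case of the induction statement. The arithmetic of the whole proof is that of the first half of proof 2, and nothing corresponds to its second half.
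- **It uses only the quantities being counted.** Every equation is between total weights of walks. There is no vector space, pairing, operator identity or $q$-derivative, and no translation from operators back to paths.
- **The recurrence is never expanded.** Proof 3 iterates the same local move and must describe and count the resulting terms. We apply the move once per inductive step, so no rook placements, permutations or inversion statistics appear.

The price is that the induction runs over all Dyck paths. Proof 2 is already only a few lines long once operators are in place, so the gain over it lies in logical structure and prerequisites rather than in printed length.

## 4. Walks with an arbitrary endpoint

After his theorem, Lam records a version for walks that do not return to $\varnothing$. The same induction proves it, with only the base case changed.

Fix a vertex $z$. Let $p$ be a sequence of nonnegative integers from $0$ to $h(z)$ with steps $\pm1$, and let $W_z(p)$ be the total weight of the walks from $\varnothing$ to $z$ with height sequence $p$.

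**Proposition.** *For every such $z$ and $p$,*

$$
W_z(p)=f_\Gamma^z\prod_{\text{down steps }j\to j-1\text{ of }p}r\,[j].
$$

*Proof.* Use induction on the sum of the entries of $p$. If $p$ has no down step, the statement is the definition of $f_\Gamma^z$. Otherwise its first down step follows an up step, so $p$ contains consecutive entries $k-1,k,k-1$ with $k\ge1$.

Recurrence (3) holds for $W_z$ at this peak by the same derivation. Let $C$ be the claimed right-hand side with the factor for this down step omitted. As in Section 2,

$$W_z(p)=qr[k-1]\,C+rC=r[k]\,C. \qquad\blacksquare$$

For $p=(0,1,\dots,n,n-1,\dots,\ell)$ with $\ell=h(z)\le n$, this gives Lam's formula

$$
W_z(p)=r^{\,n-\ell}\,[n][n-1]\cdots[\ell+1]\;f_\Gamma^z .
$$

Neither proof subtracts, divides or uses uniqueness of the minimum. Both therefore hold for any starting vertex of height $0$, with $q$, $r$ and the edge weights in any commutative semiring. In particular they cover ordinary dual graded graphs ($q=1$) and signed ones ($q=-1$).
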